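\documentclass[letterpaper,10pt,conference]{ieeeconf}
\usepackage{amsmath,amsfonts}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}_n}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}

\title{\LARGE \bf Almost Global Remote Synchronization\\
in Star Networks of Kuramoto--Sakaguchi Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oscillators that interact only through a common mediator can synchronize with one another while the mediator keeps a different phase, or even a different frequency. For star networks with a phase shift, this remote synchronization has been established locally, or for a reduced model of an infinite network. We prove that it occurs from almost every initial condition in finite networks. The number of oscillators and the phase shift in $(0,\pi/2)$ are arbitrary, and the incoming couplings of the mediator may be unequal. If their sum does not exceed the common outgoing coupling, the only requirement is that the natural frequency of the mediator be at least that of the other oscillators. No lower bound on the coupling strength is needed, and the frequencies need not lock. Stronger incoming couplings are covered under a sign condition that cannot be dropped, apart from one value of the detuning. We also give the exact convergence rate. The proof rests on a density function found in closed form.
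\end{abstract}

\section{INTRODUCTION}
Coordinated rhythms arise in many networks of physical and biological units, and the Kuramoto model with a phase shift \cite{SK} is a standard setting in which to study them. Coordination does not always follow the links of the network. Two units may move in step although the unit that joins them does not, a behavior called \emph{remote synchronization} \cite{Bergner}. It has been proposed as a mechanism by which hub regions of the brain coordinate distant cortical areas \cite{VB}. Such a mechanism has to create synchrony from a disordered state, so one would like to know from which initial conditions remote synchronization is reached.

The star is the basic network for this question. Qin, Kawano and Cao \cite{QKC} gave conditions on the coupling strengths under which a frequency-locked, remotely synchronized state of a directed star is locally asymptotically stable. They also observed in a simulation that the peripheral oscillators can synchronize when the coupling is too weak for locking, and they left the proof open. Periodic averaging was later used to prove local exponential stability when the central oscillator is sufficiently detuned \cite{QKAC}, and local stability with several mediators was studied in \cite{QCABP}. In the physics literature, Vlasov, Pikovsky and Macau \cite{VPM} obtained the stability diagram of the locked and drifting states, and \cite{VB} interpreted the latter as remote synchronization. Their analysis concerns a planar equation, which is valid for infinitely many oscillators with uniformly distributed Watanabe--Strogatz constants \cite{WS}. It does not determine the global behavior of a finite network. There the reduced dynamics are three-dimensional, and chaos has been found numerically in closely related Josephson arrays \cite{MMS}.

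This paper makes two contributions. First, we prove that remote synchronization in a finite star is almost global, in both the locked and the drifting regime. For the phase-shifted model of \cite{QKC}, this holds for every network size, coupling strength and phase shift, provided that the central oscillator is not slower than the others. This turns \cite[Theorem 2(i)]{QKC} into an almost global statement, removes its coupling threshold for remote synchronization, and proves the behavior observed there. To our knowledge, no earlier result gives almost global convergence in this range. Second, we construct an explicit density function for the network, valid in every dimension. The use of densities to prove almost global convergence is due to Rantzer \cite{Rantzer}, and densities for particular small Kuramoto systems have been found computationally \cite{TK}. We also use the conservation of cross ratios \cite{WS,MMS}. The special role of states in which all oscillators but one coincide was identified in \cite{EM}.

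Section \ref{sec:2} sets up the problem. Section \ref{sec:3} collects the local facts that we need. Section \ref{sec:4} states and proves the main result, Section \ref{sec:5} applies it to two networks, and Section \ref{sec:6} concludes.

\section{Problem Formulation}\label{sec:2}
Consider a central oscillator $0$ and peripheral oscillators $i\in\N=\{1,\dots,n\}$, $n\ge2$, with phases on the unit circle $\mathbb S^1$ governed by
\begin{equation}\label{model}
\begin{aligned}
\dot\theta_0&=\omega_0+\sum_{j=1}^nK_j\sin(\theta_j-\theta_0-\alpha),\\
\dot\theta_i&=\omega+A\sin(\theta_0-\theta_i-\alpha),\qquad i\in\N .
\end{aligned}
\end{equation}
Here $A>0$ is the outgoing coupling strength, $K_j>0$ are the incoming ones, and $\alpha\in(0,\pi/2)$ is the phase shift. The phase-shifted model of \cite{QKC} is the case $K_j=A/n$.

\begin{definition}
A solution of \eqref{model} \emph{synchronizes remotely} if $\theta_i(t)-\theta_j(t)\to0$ in $\mathbb S^1$ for all $i,j\in\N$. Remote synchronization is \emph{almost global} if this holds for all initial conditions outside a set of Lebesgue measure zero (a \emph{null set}).
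\end{definition}

We use the parameters
\begin{gather*}
\Delta=\omega_0-\omega,\qquad K=\textstyle\sum_jK_j,\qquad p_j=K_j/K,\\
u=K\cos2\alpha,\qquad v=K\sin2\alpha>0,\\
B=A+u,\qquad R=\sqrt{B^2+v^2}.
\end{gather*}
The following assumption is in force unless stated otherwise.

\begin{assumption}\label{as}
$B=A+K\cos2\alpha>0$.
\end{assumption}

It holds automatically if $K\le A$ or if $\alpha\le\pi/4$.

Let $\psi_i=\theta_0-\theta_i-\alpha$, and define
\[
c+\ii s=\sum_jp_je^{\ii\psi_j},\qquad q=\sum_jp_j\sin^2\psi_j .
\]
Then \eqref{model} reduces to the system
\begin{equation}\label{red}
\dot\psi_i=\Delta-us-vc-A\sin\psi_i=:f_i(\psi)
\end{equation}
on the torus $\mathbb T^n=(\mathbb S^1)^n$. Remote synchronization means convergence to the invariant circle $\M=\{\psi_1=\dots=\psi_n\}$.

Rescaling time divides $A$, $K$ and $\Delta$ by a common factor. We keep $A$ in the theorem and its applications, but \emph{take $A=1$ in all computations and proofs}. Put
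\begin{gather*}
\ell_{ij}=\Big|\sin\frac{\psi_i-\psi_j}{2}\Big|,\qquad G=vs-uc,\\
D=\Delta-vc,\qquad N=q+us^2 .
\end{gather*}
Direct differentiation gives
\begin{align}
\dot\ell_{ij}&=-\tfrac12(\cos\psi_i+\cos\psi_j)\,\ell_{ij},\label{ell}\\
\dv f&=G-\textstyle\sum_i\cos\psi_i,\label{div}\\
\dot c&=N-sD.\label{cdot}
\end{align}
Since $q\ge s^2$ and $B=1+u$, we also have
\begin{equation}\label{Nbound}
N\ge Bs^2,\qquad N\ge\min\{1,B\}\,q .
\end{equation}
By \eqref{ell}, the set $\X$ of points with pairwise distinct coordinates is invariant. Its complement is null.

We write $\phi_t$ for the flow of \eqref{red} and $L(x)$ for the positive limit set of $x$. Invariance always refers to both directions of time, unless one is specified. Besides the basic theorems of ergodic theory, we use three standard facts.
\begin{enumerate}
\item[F1)] $L(x)$ is nonempty, compact, connected and invariant. Every weak limit point, as $t\to\infty$, of the time averages along the orbit of $x$ is an invariant probability measure on $L(x)$.
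\item[F2)] If the Jacobian at an equilibrium has an eigenvalue with positive real part, then the points converging to that equilibrium form a null set. This follows from the center-stable manifold theorem \cite{Shub}.
\item[F3)] A recurrent point of a smooth flow on an open subset of the plane is an equilibrium or is periodic (Poincar\'e--Bendixson). Hence every ergodic probability measure of such a flow is carried by one equilibrium or one periodic orbit.
\end{enumerate}

\section{Local Remote Synchronization}\label{sec:3}
The thresholds in this section agree with those found in \cite{VPM}, and for $K_j=A/n$ the sink condition is that of \cite[Theorem 2]{QKC}. We claim no novelty for them, but we need them for finite $n$ and unequal $K_j$.

Write $B+\ii v=Re^{\ii\delta}$. On $\M$ the common phase $\vartheta$ satisfies
\begin{equation}\label{adler}
\dot\vartheta=\Delta-R\sin(\vartheta+\delta).
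\end{equation}
For $|\Delta|\le R$ its equilibria $\vartheta^\pm$ are given by $\sin(\vartheta^\pm+\delta)=\Delta/R$ and $\pm\cos(\vartheta^\pm+\delta)\ge0$. Thus
\begin{equation}\label{cospm}
\cos\vartheta^\pm=\frac{v\Delta\pm B\sqrt{R^2-\Delta^2}}{R^2}.
\end{equation}
For $\Delta>R$ the circle $\M$ is a periodic orbit with mean speed $\sqrt{\Delta^2-R^2}$. This fixes the time average of $\sin(\vartheta+\delta)$ through \eqref{adler}. The average of $\cos(\vartheta+\delta)=-R^{-1}\frac{d}{dt}\log\dot\vartheta$ is zero. Therefore the average of $\cos\vartheta$ is
\begin{equation}\label{cosav}
\langle\cos\vartheta\rangle=\frac{v\big(\Delta-\sqrt{\Delta^2-R^2}\big)}{R^2}>0 .
\end{equation}

\begin{proposition}\label{prop}
Let $\one=[1,\dots,1]^\top$.
\begin{enumerate}
\item[i)] The equilibrium $\vartheta^+\one$ is a hyperbolic sink if $-B<\Delta<R$. The equilibrium $\vartheta^-\one$ has a positive eigenvalue if $|\Delta|<R$, and is a hyperbolic source if $|\Delta|<B$.
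\item[ii)] If $\Delta>B$, every solution starting sufficiently near $\M$ converges to $\M$.
\item[iii)] If $\Delta<-B$, no solution starting outside $\M$ converges to $\M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Jacobian at $\vartheta^\pm\one$ is $-\cos\vartheta^\pm$ times the identity, plus a matrix with equal rows. Its eigenvalues are $\mp\sqrt{R^2-\Delta^2}$, along $\M$, and $-\cos\vartheta^\pm$, repeated $n-1$ times. Since $v|\Delta|<B\sqrt{R^2-\Delta^2}$ exactly when $|\Delta|<B$, statement i) follows from \eqref{cospm}.

Let $\Delta>B$. By \eqref{cospm} and \eqref{cosav}, $\cos\vartheta$ has positive mean for every invariant probability measure on $\M$. Hence there is $T>0$ with $\int_0^T\cos\vartheta\,dt\ge2$ for all solutions in $\M$; otherwise a limit of time averages would have nonpositive mean. By continuity, $\int_0^T\cos\psi_i\,dt\ge1$ for all $i$ whenever $\max_{i,j}\ell_{ij}$ is initially small enough. By \eqref{ell}, this maximum then shrinks by a factor of at least $e$ in time $T$. This proves ii).

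If $\psi(t)$ solves \eqref{red}, then $\psi(-t)+\pi\one$ solves it with $\Delta$ replaced by $-\Delta$. So for $\Delta<-B$, along a solution converging to $\M$, the maximum would eventually grow by a factor of at least $e$ in each time $T$. It must therefore be zero, which proves iii).
\end{proof}

\section{Almost Global Remote Synchronization}\label{sec:4}
The main result is the following.

\begin{theorem}\label{main}
Let Assumption \ref{as} hold and let $\omega_0\ge\omega$. If $K>A$, suppose also that $\Delta\ne B$. Then remote synchronization in \eqref{model} is almost global. More precisely, almost every solution satisfies
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac1t\log\Big|\sin\frac{\theta_i(t)-\theta_j(t)}2\Big|=-\lambda<0
\end{equation}
for all distinct $i,j\in\N$, and behaves as follows:
\begin{enumerate}
\item[i)] if $\Delta<R$, then $\theta_0-\theta_i\to\alpha+\vartheta^+$, and
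\[
\lambda=\frac{A}{R^2}\Big(v\Delta+B\sqrt{R^2-\Delta^2}\Big);
\]
\item[ii)] if $\Delta\ge R$, then the time average of $\dot\theta_0-\dot\theta_i$ tends to $\sqrt{\Delta^2-R^2}$, and
\[
\lambda=\frac{Av}{R^2}\Big(\Delta-\sqrt{\Delta^2-R^2}\Big).
\]
\end{enumerate}
\end{theorem}

We assume $\Delta\ge0$ until the theorem is proved. Let $\Z_k$ be the invariant set of points outside $\M$ at which all coordinates except the $k$th coincide, and let
\[
\Z=\M\cup\Z_1\cup\dots\cup\Z_n .
\]
We first show that almost every solution approaches $\Z$. We then analyze the flow on each $\Z_k$, and finally show that only a null set of solutions can accumulate there.

\subsection{A Density Function}

\begin{lemma}\label{lem:density}
$L(x)\subset\Z$ for almost every $x$.
\end{lemma}

\begin{proof}
For $n=2$ we have $\Z=\mathbb T^2$, so let $n\ge3$. For each $i$ fix two other distinct indices $j,k$ and put $r_i=\ell_{ij}\ell_{ik}/\ell_{jk}$. By \eqref{ell}, $\dot r_i=-r_i\cos\psi_i$ on $\X$. Three distinct phases cannot all have zero sine, so $N>0$ on $\X$ by \eqref{Nbound}. By \eqref{cdot},
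\[
\dot D=-vN+vsD,
\]
which is negative on $\X\cap\{D=0\}$. Hence $\X_+=\X\cap\{D>0\}$ is backward invariant, and a solution in $\X$ with $D\le0$ at some time has $D<0$ at all later times.

On $\X_+$ define the density
\begin{equation}\label{rho}
\rho=\frac1D\prod_{i=1}^n r_i^{-(1+up_i)} .
\end{equation}
Then $\dot\rho/\rho=vN/D-vs+\sum_i\cos\psi_i+uc$. When we add \eqref{div}, all terms but the first cancel:
\begin{equation}\label{key}
\dv(\rho f)=\frac{vN}{D}\,\rho>0\qquad\text{on }\X_+ .
\end{equation}

We now follow the argument of \cite{Rantzer}. Let $C\subset\X_+$ be a closed ball, and let $T_C(x)$ be the total time that the forward orbit of $x$ spends in $C$. For $t\ge0$ the set $\phi_{-t}(C)$ lies in $\X_+$, and Liouville's formula gives
\[
\int_0^t\!\int_{\phi_{-\tau}(C)}\!\dv(\rho f)\,dx\,d\tau
=\int_C\rho\,dx-\int_{\phi_{-t}(C)}\!\rho\,dx .
\]
By Tonelli's theorem, $\int_{\X_+}T_C\dv(\rho f)\,dx\le\int_C\rho\,dx<\infty$. So $T_C$ is finite almost everywhere on $\X_+$, and it vanishes on $\X\setminus\X_+$. Since $f$ is bounded, $T_C(x)=\infty$ whenever $L(x)$ meets the interior of $C$. Countably many such interiors cover $\X_+$. Hence $L(x)\cap\X_+=\emptyset$ for almost every $x\in\X$.

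Fix such an $x$ and suppose that $y\in L(x)\cap\X$. Then $D(y)\le0$, and after moving $y$ forward along its orbit we have $D(y)<0$. So the orbit of $x$ eventually stays in $\{D<0\}$, where $c>\Delta/v\ge0$. The function $V=\prod_ir_i^{p_i}$ satisfies $\dot V=-cV$, so it converges along this orbit. As $V$ is continuous on $\X$, it is constant on the orbit of $y$. This contradicts $c(y)V(y)>0$. Thus $L(x)\cap\X=\emptyset$.

Every $y\in L(x)$ therefore has $y_i=y_j$ for some $i\ne j$, which finishes the case $n=3$. If $k,l$ are two further indices, the cross ratio $\ell_{ik}\ell_{jl}/(\ell_{ij}\ell_{kl})$ is constant along the orbit of $x$ by \eqref{ell}. So $\ell_{ik}\ell_{jl}$ vanishes at $y$, that is, $y_k=y_i$ or $y_l=y_i$. Hence at most one coordinate of $y$ differs from $y_i$.
\end{proof}

\subsection{The Dynamics of Two Clusters}
We will use the following observation twice.

\begin{lemma}\label{lem:cross}
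Let $F$ be smooth near $L(x)$ and let $\eta\in\mathbb R$. If $\dot F$ is positive throughout $L(x)\cap\{F=\eta\}$, or negative throughout it, then this set is empty.
\end{lemma}

\begin{proof}
Otherwise, by invariance, $L(x)$ has points on both sides of the level $\eta$. The orbit of $x$ then crosses this level in both directions at arbitrarily large times. Limits of the crossing points give points of $L(x)\cap\{F=\eta\}$ with $\dot F\ge0$ and with $\dot F\le0$, a contradiction.
\end{proof}

When $L(x)\subset\Z_k$, the lemma applies to smooth functions on $\Z_k$. Indeed, they extend to a neighborhood, and $\dot F$ on $\Z_k$ does not depend on the extension.

Fix $k$. The two clusters in $\Z_k$ have weights $(1\pm\kappa)/2$, where $\kappa=|1-2p_k|\in[0,1)$. Write their phases as $\sigma\pm d$, respectively, with $\sigma\in\mathbb S^1$ and $d\in(0,\pi)$. Then
\begin{equation}\label{m}
m:=c+\ii s=e^{\ii\sigma}(\cos d+\ii\kappa\sin d).
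\end{equation}
Define $\xi\in\mathbb R$ by $\tanh\xi=\cos d$, so that $\sin d=1/\cosh\xi$. This identifies $\Z_k$ with a cylinder, and hence with a planar annulus. On it \eqref{red} becomes
\begin{equation}\label{cyl}
\dot\xi=\cos\sigma,\qquad
\dot\sigma=\Delta-a(\xi)\sin\sigma-b(\xi)\cos\sigma,
\end{equation}
where
\[
a(\xi)=\frac{B\sinh\xi-\kappa v}{\cosh\xi},\qquad
b(\xi)=\frac{v\sinh\xi+\kappa u}{\cosh\xi}.
\]
From \eqref{m} and \eqref{cyl} we obtain
\begin{gather}
G=b\sin\sigma+(\kappa v\sin d-u\cos d)\,\dot\xi,\label{Gcyl}\\
\ddot\xi=a-\Delta\sin\sigma\quad\text{whenever }\cos\sigma=0.\label{ddot}
\end{gather}

The function $b$ has the sign of $\xi-\xi_0$, where $\sinh\xi_0=-\kappa u/v$. The function $a$ is negative for $\xi<0$, and $a'=(B+\kappa v\sinh\xi)/\cosh^2\xi$. So $a'$ has the sign of $\xi-\xi_*$, where $\sinh\xi_*=-B/(\kappa v)$, and $\xi_*=-\infty$ if $\kappa=0$. Moreover,
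\[
B+\kappa v\sinh\xi_0=1+(1-\kappa^2)u\ge\min\{1,B\}>0 .
\]
Therefore $\xi_*<\min\{0,\xi_0\}$, and
\begin{equation}\label{shape}
a(\xi)\le\max\{0,a(\xi')\}\qquad\text{for }\xi\le\xi' .
\end{equation}

Finally, define
\[
E(\xi)=\exp\int_{\xi_0}^\xi a,\qquad J(\xi)=\Delta\int_{\xi_0}^\xi E,
\]
and $H=E\sin\sigma-J$. Then
\begin{equation}\label{Hdot}
\dot H=-bE\cos^2\sigma .
\end{equation}
Along a nonconstant solution, $b\cos\sigma$ cannot vanish on a time interval. So $H$ strictly increases while $\xi\le\xi_0$ and strictly decreases while $\xi\ge\xi_0$. This resembles the energy balance of a Li\'enard equation, and part iii) below is proved by a Dulac-type argument.

\begin{lemma}\label{lem:cyl}
The following hold for each $k$.
\begin{enumerate}
\item[i)] $\Z_k$ contains finitely many equilibria, and each has an eigenvalue with positive real part.
\item[ii)] Let $x\in\mathbb T^n$, and suppose that $L(x)\subset\Z_k$ is not a single equilibrium. Then $\xi_0$ is interior to the range of $\xi$ on $L(x)$, $|a|\le\Delta$ on this range, and $|a(\xi_0)|<\Delta$.
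\item[iii)] If $|a(\xi_0)|<\Delta$, then $\int G\,d\mu>0$ for every ergodic probability measure $\mu$ with $\mu(\Z_k)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part i).} The equilibria satisfy $\cos\sigma=0$ and $a\sin\sigma=\Delta$, so there are finitely many. The Jacobian of \eqref{cyl} at an equilibrium has determinant $-a'$ and trace $b\sin\sigma$. If $\xi>\xi_*$, the equilibrium is a saddle. If $\xi\le\xi_*$, then $a<0$, so $\sin\sigma=-1$, and the trace $-b$ is positive. In particular, an equilibrium with $\xi<\xi_*$ is a source of \eqref{cyl}.

\emph{Part ii).} Let $\Gamma=L(x)$, and let $[\xi_-,\xi_+]$ be the range of $\xi$ on $\Gamma$.

\emph{Step 1: $\xi_-<\xi_0<\xi_+$.} Suppose not. The function $\bar H=\int_0^1H\circ\phi_t\,dt$ has derivative $H\circ\phi_1-H$, which then has one strict sign at all points of $\Gamma$ that are not equilibria. By Lemma \ref{lem:cross}, $\bar H$ takes on $\Gamma$ only values that it takes at equilibria. There are finitely many of these and $\Gamma$ is connected, so $\bar H$ is constant on $\Gamma$. Thus $\Gamma$ consists of equilibria and is a single one, contrary to the hypothesis.

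\emph{Step 2: if $\kappa>0$, then $[\xi_-,\xi_+]$ does not meet the open set $I=\{\xi<0:a(\xi)<-\Delta\}$.} By Lemma \ref{lem:cross} with $F=\xi$, it is enough to show that $\cos\sigma>0$ at all points of $\Gamma$ with $\xi\in I$. If $\cos\sigma=0$ at such a point, then $\ddot\xi<0$ by \eqref{ddot}, and $\cos\sigma<0$ immediately afterwards. So it suffices to exclude a solution in $\Gamma$ with $\xi(0)\in I$ and $\sigma(0)\in(\pi/2,3\pi/2)$.

Suppose that $\cos\sigma<0$ for all $t\ge0$ along such a solution. Then $\xi$ decreases to a finite limit $\xi_\infty$, and the solution converges to an equilibrium with $a(\xi_\infty)=-\Delta>a(\xi(0))$. This forces $\xi_\infty<\xi_*$, so the equilibrium is a source, which is impossible.

Hence $\cos\sigma$ has a first zero $t_1>0$. There $\ddot\xi\ge0$ and $a<0$, so $\sigma(t_1)=3\pi/2$ by \eqref{ddot}. On $[0,t_1]$, $d$ increases strictly within $(\pi/2,\pi)$. Put $\bar c=\kappa\sin d(0)>0$ and $\bar s=-\cos d(0)>0$. Then $|m|^2\ge\bar c^2+\bar s^2$ on $[0,t_1]$, and the condition $\xi(0)\in I$ gives
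\begin{equation}\label{bar}
B\bar s+v\bar c>\Delta .
\end{equation}
Consider the two continuous angles
\[
\chi=\sigma-2\pi+\arg(\cos d+\ii\kappa\sin d),\quad
\gamma=\arccos\frac{\bar c}{|m|},
\]
with $\arg$ taken in $(\pi/2,\pi)$. The angle $\chi$ is an argument of $m$, and $\chi<\pi/2$. When $\sigma=3\pi/2$ it equals $\arccos(\kappa\sin d/|m|)$. Since $\sigma(0)<3\pi/2$, we get $\chi(0)<\gamma(0)$. Since $\kappa\sin d(t_1)<\bar c$, we get $\chi(t_1)>\gamma(t_1)$.

Let $t_0$ be the last time in $(0,t_1)$ at which $\chi=\gamma$. Then $c(t_0)=\bar c$ and $s(t_0)\ge\bar s$, while $c<\bar c$ on $(t_0,t_1]$. So $\dot c(t_0)\le0$. But \eqref{cdot}, \eqref{Nbound} and \eqref{bar} give
\[
\dot c(t_0)\ge s\,(Bs+v\bar c-\Delta)>0 .
\]
This contradiction completes Step 2.

\emph{Step 3: the bounds on $a$.} Applying \eqref{ddot} at points of $\Gamma$ where $\xi$ is extremal gives $a(\xi_+)\le\Delta$ and $a(\xi_-)\ge-\Delta$. By \eqref{shape}, $a\le\Delta$ on $[\xi_-,\xi_+]$. The minimum of $a$ on this interval is attained at $\xi_-$, unless $\xi_-<\xi_*$. In that case $\kappa>0$, the minimum is attained at $\xi_*$, and $a(\xi_*)\ge-\Delta$ by Step 2. So $|a|\le\Delta$ on the interval. Since $\xi_0$ is interior and $a'(\xi_0)>0$, the inequality is strict at $\xi_0$.

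\emph{Part iii).} Here $\Delta>0$. By F3, $\mu$ is carried by an equilibrium or a periodic orbit. The last term of \eqref{Gcyl} is the time derivative of a function of $\xi$, so we must show that $b\sin\sigma$ has positive mean.

At an equilibrium with $\sin\sigma=1$ we have $a=\Delta$, so $\xi>\xi_0$ by \eqref{shape}. At one with $\sin\sigma=-1$ we have $a=-\Delta<a(\xi_0)$, so $\xi<\xi_0$ because $a$ increases on $[\xi_0,\infty)$. In both cases $b\sin\sigma>0$.

Now take a periodic orbit. It is its own limit set, so part ii) applies to it. By \eqref{Hdot}, the extrema of $H$ on the orbit are attained on $\xi=\xi_0$, where $H=\sin\sigma$. They are not attained at $(\xi_0,\pm\pi/2)$. Indeed, $\ddot\xi\neq0$ there by \eqref{ddot}, so the orbit stays locally on one side of $\xi_0$ and $H$ is locally strictly monotone. Hence $|H|<1$ on the orbit.

Write $w=\sin\sigma$. By \eqref{Hdot},
\begin{equation}\label{dulac}
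b\sin\sigma-\frac12\frac{d}{dt}\log(1-H^2)=\frac{b\,Q}{E\,(1-H^2)},
\end{equation}
where $Q=Ew(1-H^2)-E^2H(1-w^2)$. Substituting $Ew=H+J$ gives
\[
Q=J(1+H^2)+H(1+J^2-E^2).
\]
Since $|a|\le\Delta$ between $\xi_0$ and $\xi$, we have $|E-1|=|\int_{\xi_0}^\xi aE|\le|J|$. Also $|J|=|Ew-H|\le E+1$. Together these give $\big|1-|J|\big|\le E\le1+|J|$, which is equivalent to $|1+J^2-E^2|\le2|J|$. Therefore
\[
\operatorname{sign}(J)\,Q\ge|J|\,(1-|H|)^2 .
\]
Both $J$ and $b$ have the sign of $\xi-\xi_0$. So the right side of \eqref{dulac} is nonnegative, and it is positive for $\xi\ne\xi_0$. Integrating \eqref{dulac} over one period proves the claim.
\end{proof}

\subsection{Proof of the Main Result}
The density \eqref{rho} need not be integrable near $\Z_k$. We therefore use a second density to turn Lemma \ref{lem:cyl} iii) into a statement about solutions in $\mathbb T^n$.

\begin{lemma}\label{lem:vol}
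Let $\Gamma\subset\mathbb T^n$ be compact and invariant. Suppose that every ergodic probability measure $\mu$ on $\Gamma$ either satisfies $\mu(\M)=0$ and $\int G\,d\mu>0$, or is the point mass at $\frac\pi2\one$. Then $\{x:L(x)\subset\Gamma\}$ is null.
\end{lemma}

\begin{proof}
We may assume $\Gamma\neq\emptyset$. Put $\ell_i=\ell_{i,i+1}$, with indices modulo $n$, and $W=\sum_i\ell_i^2$. Outside $\M$, the function $g=\dot W/W$ is a weighted average of the numbers $-(\cos\psi_i+\cos\psi_{i+1})$. It therefore extends continuously to $\M$, with value $-2\cos\psi_1$.

If $\mu$ is ergodic and $\mu(\M)=0$, then $t^{-1}\log W(\phi_ty)\to\int g\,d\mu$ for $\mu$-almost every $y$. By recurrence this limit is zero. At $\frac\pi2\one$ we have $g=0$ and $G=v>0$. So $\int(G+g)\,d\mu>0$ for all ergodic $\mu$ on $\Gamma$. By ergodic decomposition and weak compactness, there is $\eta\in(0,1)$ such that $\int(G+g)\,d\mu\ge2\eta$ for all invariant probability measures on $\Gamma$.

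Let $\varepsilon=\eta/n$, and define on $\X$
\[
\tilde\rho=W\prod_i\ell_i^{\,\varepsilon-1}
=\sum_j\ell_j^{\,1+\varepsilon}\prod_{i\ne j}\ell_i^{\,\varepsilon-1}.
\]
Any $n-1$ of the differences $\psi_i-\psi_{i+1}$ are independent and uniformly distributed under normalized Lebesgue measure. Hence each summand is integrable. By \eqref{ell} and \eqref{div},
\[
h:=\frac{\dv(\tilde\rho f)}{\tilde\rho}=G+g-\varepsilon\sum_i\cos\psi_i\ge G+g-\eta .
\]
By F1, $\int_0^th(\phi_\tau x)\,d\tau\to\infty$ whenever $x\in\X$ and $L(x)\subset\Gamma$. On the other hand, a change of variables shows that for all $t$
\[
\int_\X\tilde\rho(x)\exp\Big(\int_0^th(\phi_\tau x)\,d\tau\Big)dx=\int_\X\tilde\rho\,dx<\infty .
\]
By Fatou's lemma, the integrand on the left can tend to infinity only on a null set.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}
By Lemma \ref{lem:density} we may restrict attention to $x\in\X$ with $L(x)\subset\Z$. We claim that $L(x)\subset\M$ for almost all of them.

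Suppose first that $\Delta\ne B$. If $L(x)$ meets $\M$, then it lies in $\M$. For $\Delta>B$ this follows from Proposition \ref{prop} ii). For $0\le\Delta<B$, the set $L(x)$ cannot contain the source $\vartheta^-\one$. All other points of $\M$ converge to the sink $\vartheta^+\one$, so $L(x)$ contains this sink and hence equals it.

If $L(x)$ does not meet $\M$, then by connectedness it lies in a single $\Z_k$. The points $x$ for which it is an equilibrium form a null set, by Lemma \ref{lem:cyl} i) and F2. If it is not an equilibrium, then $|a(\xi_0)|<\Delta$ for this $k$ by Lemma \ref{lem:cyl} ii). Moreover, for some integer $l$, $L(x)$ lies in the largest invariant subset $\Gamma_{k,l}$ of $\Z_k\cap\{|\xi|\le l\}$. This set is compact, and by Lemma \ref{lem:cyl} iii) it satisfies the hypothesis of Lemma \ref{lem:vol}. There are countably many pairs $(k,l)$, so the claim follows.

Suppose now that $\Delta=B$, so that $K\le A=1$ by hypothesis. For every $k$,
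\[
|a(\xi_0)|=\frac{\kappa K}{\sqrt{v^2+\kappa^2u^2}}\,|K+\cos2\alpha|<B,
\]
because the fraction is less than one and
\[
B^2-(K+\cos2\alpha)^2=(1-K^2)\sin^22\alpha\ge0 .
\]
So Lemma \ref{lem:cyl} iii) applies to every $\Z_k$. Let $\Gamma$ be the complement in $\Z$ of the basin of the sink $\vartheta^+\one$. It is compact and invariant, and it meets $\M$ only in $\vartheta^-\one=\frac\pi2\one$. By Lemma \ref{lem:vol}, $\{x:L(x)\subset\Gamma\}$ is null. Every other $x$ under consideration converges to the sink. This proves the claim.

It remains to describe the solutions with $L(x)\subset\M$. If $\Delta<R$, then either $L(x)=\{\vartheta^-\one\}$, which happens on a null set by F2, or $L(x)$ contains the sink and the solution converges to it. If $\Delta\ge R$, then \eqref{adler} has exactly one invariant probability measure, and by F1 time averages converge to averages with respect to it. This gives the stated frequency difference. In both cases, \eqref{ell} shows that $-t^{-1}\log\ell_{ij}$ tends to the mean of $\cos\vartheta$, which is given by \eqref{cospm} or \eqref{cosav}. Restoring the time scale multiplies this by $A$ and yields \eqref{rate}.
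\end{proof}

\begin{remark}
Assumption \ref{as} cannot be dropped. Formula \eqref{cospm} and the eigenvalues in Proposition \ref{prop} do not depend on it. If $B<0$ and $0\le\Delta<-B$, then $\cos\vartheta^+<0$. Both locked states then have a positive eigenvalue, and by F2 almost no solution converges to either of them.
\end{remark}

For the model of \cite{QKC}, Theorem \ref{main} gives an exact criterion.

\begin{corollary}\label{cor}
Let $n\ge2$, $\alpha\in(0,\pi/2)$ and $K_j=A/n$ for all $j$. Remote synchronization is almost global for every $A>0$ if and only if $\omega_0\ge\omega$.
\end{corollary}

\begin{proof}
Here $K=A$ and $B=2A\cos^2\alpha>0$, so Theorem \ref{main} gives sufficiency. If $\omega_0<\omega$, then $\Delta<-B$ for small $A$, and Proposition \ref{prop} iii) applies.
\end{proof}

\section{Examples}\label{sec:5}
We evaluate Theorem \ref{main} in closed form for two networks.

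First take $K_j=A/n$ and $\omega_0>\omega$. Then $R=2A\cos\alpha$ and $\delta=\alpha$. If $A>\Delta/(2\cos\alpha)$, almost every solution satisfies
\[
\theta_0-\theta_i\to\arcsin\frac{\Delta}{2A\cos\alpha}.
\]
So the equilibrium shown to be locally stable in \cite[Theorem 2(i)]{QKC} has a basin of full measure. For all smaller $A$, the peripheral oscillators still synchronize from almost every initial condition, at the rate
\[
\lambda=\frac{\tan\alpha}{2}\Big(\Delta-\sqrt{\Delta^2-4A^2\cos^2\alpha}\Big).
\]
The simulation left unexplained in \cite{QKC} has $n=6$, $\alpha=\pi/3$, $\Delta=0.7\pi$ and $A=0.4\pi$. For these values the central oscillator gains phase at the mean rate $\sqrt{0.33}\,\pi$, and $\lambda=\frac{\sqrt3}{2}(0.7-\sqrt{0.33})\pi$.

Next take the undirected star $K_j=A$ with identical natural frequencies. Then $\Delta=0$ and $B=A(1+n\cos2\alpha)$. Remote synchronization is almost global when $\cos2\alpha>-1/n$, and both locked states on $\M$ are unstable when $\cos2\alpha<-1/n$. Thus almost global convergence persists up to the phase shift at which local stability is lost.

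\section{Conclusion}\label{sec:6}
We have proved that, in a finite star with a phase shift, a central oscillator that is at least as fast as the peripheral ones synchronizes them from almost every initial condition, whether or not it locks to them. No further condition is needed when $K\le A$. When $K>A$, we require $A+K\cos2\alpha>0$, and our proof leaves out the single detuning $\Delta=B$. For a slower central oscillator with $-B<\Delta<0$ we have only local stability, and the bistability found in the reduced model of \cite{VPM} indicates that almost global convergence can fail there. Unequal outgoing couplings destroy the identity \eqref{ell} and would require a different argument.

\begin{thebibliography}{99}

\bibitem{SK} H.~Sakaguchi and Y.~Kuramoto, ``A soluble active rotator model showing phase transitions via mutual entertainment,'' \emph{Prog. Theor. Phys.}, vol.~76, pp.~576--581, 1986.

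\bibitem{Bergner} A.~Bergner, M.~Frasca, G.~Sciuto, A.~Buscarino, E.~J. Ngamga, L.~Fortuna, and J.~Kurths, ``Remote synchronization in star networks,'' \emph{Phys. Rev. E}, vol.~85, 026208, 2012.

\bibitem{VB} V.~Vlasov and A.~Bifone, ``Hub-driven remote synchronization in brain networks,'' \emph{Sci. Rep.}, vol.~7, 10403, 2017.

\bibitem{QKC} Y.~Qin, Y.~Kawano, and M.~Cao, ``Stability of remote synchronization in star networks of Kuramoto oscillators,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2018; arXiv:2102.10216.

\bibitem{QKAC} Y.~Qin, Y.~Kawano, B.~D.~O. Anderson, and M.~Cao, ``Partial exponential stability analysis of slow-fast systems via periodic averaging,'' arXiv:1910.07465.

\bibitem{QCABP} Y.~Qin, M.~Cao, B.~D.~O. Anderson, D.~S. Bassett, and F.~Pasqualetti, ``Mediated remote synchronization of Kuramoto-Sakaguchi oscillators: The number of mediators matters,'' \emph{IEEE Control Syst. Lett.}, vol.~5, 2021; arXiv:2003.07405.

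\bibitem{VPM} V.~Vlasov, A.~Pikovsky, and E.~E.~N. Macau, ``Star-type oscillatory networks with generic Kuramoto-type coupling: A model for `Japanese drums synchrony','' \emph{Chaos}, vol.~25, 2015; arXiv:1601.02924.

\bibitem{WS} S.~Watanabe and S.~H. Strogatz, ``Constants of motion for superconducting Josephson arrays,'' \emph{Physica D}, vol.~74, pp.~197--253, 1994.

\bibitem{MMS} S.~A. Marvel, R.~E. Mirollo, and S.~H. Strogatz, ``Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action,'' \emph{Chaos}, vol.~19, 043104, 2009.

\bibitem{Rantzer} A.~Rantzer, ``A dual to Lyapunov's stability theorem,'' \emph{Syst. Control Lett.}, vol.~42, pp.~161--168, 2001.

\bibitem{TK} S.~Tripathi and \"O.~Karabacak, ``Construction of Lyapunov density for nonautonomous dynamical systems on hypertorus,'' arXiv:2606.26846, 2026.

\bibitem{EM} J.~R. Engelbrecht and R.~Mirollo, ``Classification of attractors for systems of identical coupled Kuramoto oscillators,'' \emph{Chaos}, vol.~24, 013114, 2014.

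\bibitem{Shub} M.~Shub, \emph{Global Stability of Dynamical Systems}. New York: Springer, 1987.

\end{thebibliography}
\end{document}
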